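\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\sA}{\str{A}}
\newcommand{\sB}{\str{B}}
\newcommand{\sC}{\str{C}}
\newcommand{\sF}{\str{F}}
\newcommand{\sG}{\str{G}}
\newcommand{\sP}{\str{P}}
\newcommand{\sT}{\str{T}}
\newcommand{\sX}{\str{X}}
\newcommand{\sY}{\str{Y}}
\newcommand{\sZ}{\str{Z}}
\newcommand{\NAE}{\str{NAE}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\pcsp}{PCSP}

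\begin{document}

\title{Promise CSPs that are easier than all of their sandwiches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard way to solve a promise constraint satisfaction problem
$\pcsp(\sA,\sB)$ is to solve $\csp(\sC)$ for a \emph{sandwich}, that is, a
possibly infinite structure $\sC$ with $\sA\to\sC\to\sB$. It has been asked
whether every tractable promise CSP has a tractable sandwich. We show that the
answer is negative for infinite-domain templates unless
$\mathrm{P}=\mathrm{NP}$: there is a promise CSP in $\mathrm{P}$ all of whose
sandwiches are NP-hard. If the exponent of the running time may grow,
arbitrarily slowly, then $\sA$ can be Boolean and $\sB$ $\omega$-categorical.
For finite templates we leave the polynomial-time question open, but we refute
its analogues below and above $\mathrm{P}$. One finite promise CSP is in
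$\mathrm{NC}^2$, while each of its sandwiches is P-hard or NP-hard. Others are
solvable in time $2^{O(n^{1/d})}$, with $d$ arbitrarily large, while under the
Exponential Time Hypothesis none of their sandwiches is solvable in time
$2^{O(n^{1-\varepsilon})}$ for any $\varepsilon>0$.
\end{abstract}

\section{Introduction}

\paragraph{Constraint satisfaction}
For a relational structure $\sC$, the constraint satisfaction problem
$\csp(\sC)$ asks whether a given finite structure has a homomorphism to $\sC$.
If $\sC$ is finite, then this problem is in $\mathrm{P}$ or
NP-complete~\cite{Bulatov17,Zhuk20}, and the tractable cases are solved by a
combination of local consistency and affine relaxations~\cite{Zhuk26}. If $\sC$
may be infinite, then every polynomial-time Turing degree
occurs~\cite{BodirskyGrohe08}.

\paragraph{Promise constraint satisfaction}
A promise CSP is specified by two structures $\sA$ and $\sB$ with a homomorphism
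$\sA\to\sB$. The problem $\pcsp(\sA,\sB)$ is to tell the inputs that map to
$\sA$ from those that do not even map to $\sB$. Approximate graph and hypergraph
colouring are of this form; see~\cite{BBKO21,KrokhinOprsal22} for the general
theory. Most of the literature concerns finite $\sA$ and $\sB$, but infinite
templates, in particular $\omega$-categorical ones, have been studied as
well~\cite{BBN26}.

\paragraph{Sandwiches}
If $\sA\to\sC\to\sB$, then any algorithm for $\csp(\sC)$ solves
$\pcsp(\sA,\sB)$. Such a structure $\sC$ is called a sandwich. Brakensiek and
Guruswami~\cite{BG19} developed this into a method for designing algorithms, in
which $\sC$ describes the solutions of a linear or affine relaxation and the map
$\sC\to\sB$ rounds them. The known polynomial-time algorithms for finite promise
CSPs, such as the combined relaxation of~\cite{BGWZ20}, can be read in this way.
Krokhin and Opr\v{s}al~\cite{KrokhinOprsal22} record the following open
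question, in the setting of finite templates.
\begin{quote}
Does every tractable promise CSP have a sandwich, possibly infinite, whose CSP
is tractable?
\end{quote}
The question is about monotonicity. If an algorithm for a CSP accepts $\sY$,
then it accepts every $\sX$ with $\sX\to\sY$. An algorithm for a promise CSP has
no such obligation on inputs that violate the promise, and one asks whether this
freedom ever helps.

\paragraph{Restricted sandwiches}
Lower bounds are known for particular classes of sandwiches.
Barto~\cite{Barto19} proved that all finite sandwiches of the tractable problem
1-in-3 versus not-all-equal are NP-hard. Asimi and Barto~\cite{AsimiBarto21}
found more examples of this kind, and Guzm\'an-Pro~\cite{GuzmanPro24} extended
Barto's result to sandwiches whose CSP is definable in the logic GMSNP.
Tractable finite sandwiches may have to be larger than the
template~\cite{Deng20,KMZ21}, and there are finite templates with a tractable
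$\omega$-categorical sandwich but no tractable finite
one~\cite{Mottet25,PRSSW25}. In each of these examples, some sandwich is
tractable. In the positive direction, Mottet~\cite{Mottet24} showed that a
finite promise CSP that is solvable in first-order logic has a tractable finite
sandwich.

\subsection{Contributions}

We give promise CSPs that are easier than \emph{all} of their sandwiches, with
no restriction on the cardinality or the description of the sandwich. We are not
aware of an earlier example of this kind. The results are summarised below,
where $n$ is the number of elements of the input, $\alpha$ grows arbitrarily
slowly, $d$ is any positive integer, and $\varepsilon>0$ is arbitrary.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline
& $\sA$ & $\sB$ & $\pcsp(\sA,\sB)$ & every sandwich\\
\hline
Theorem~\ref{thm:poly} & countable & countable & in $\mathrm{P}$ & NP-hard\\
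Theorem~\ref{thm:omega} & Boolean & $\omega$-categorical &
  time $n^{O(\alpha(n))}$ & NP-hard\\
Theorem~\ref{thm:nc} & finite & Boolean & in $\mathrm{NC}^2$ &
  P-hard or NP-hard\\
Theorem~\ref{thm:subexp} & finite & finite & time $2^{O(n^{1/d})}$ &
  not in time $2^{O(n^{1-\varepsilon})}$ (ETH)\\
\hline
\end{tabular}
\end{center}

Assuming $\mathrm{P}\neq\mathrm{NP}$, Theorem~\ref{thm:poly} answers the
question for infinite-domain promise CSPs. We do \emph{not} settle it in its
original form, with both templates finite and tractability meaning polynomial
time. Theorems~\ref{thm:nc} and~\ref{thm:subexp} show that, under standard
assumptions, the statement for finite templates is false when polynomial time is
replaced by efficient parallel time or by subexponential time.

All four algorithms use the \emph{size} of the input to limit how much work is
needed. Size is not preserved by homomorphisms, and the lower bounds exploit
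this. Either a sandwich rejects every member of a hard family of unsatisfiable
instances, and is hard for that reason, or it accepts one of them. In the second
case it must also accept all preimages of that fixed instance, however large,
and we use the instance as a gadget in a second reduction.

\paragraph{Techniques from earlier work}
Running an expensive test only at a scale that is small compared with the input
goes back to Ladner~\cite{Ladner75}, and Bodirsky and
Grohe~\cite{BodirskyGrohe08} combined it with amalgamation classes.
Section~\ref{sec:nc} uses the colour reduction of Cole and
Vishkin~\cite{ColeVishkin86}. It also uses the passage from colours of arcs to
sets of colours of vertices, due to Harner and Entringer~\cite{HE72} and applied
to promise CSPs in~\cite{KOWZ23}. Lemma~\ref{lem:gap} is a version of the
construction of~\cite{FGLSS96}, derandomised as in~\cite{AFWZ95}. The hardness
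results that we rely on are stated in Section~\ref{sec:tools}.

\section{Preliminaries}\label{sec:prelims}

We write $\N=\{1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$. Logarithms are to base
$2$.

\subsection{Promise CSPs and Sandwiches}

All structures are relational, and the domain of $\sX$ is denoted by $X$.
Signatures are finite, except for an auxiliary one in the proof of
Lemma~\ref{lem:fraisse}. We write $\sX\to\sY$ if there is a homomorphism from
$\sX$ to $\sY$, and $\sX\sqcup\sY$ for the disjoint union.

A \emph{promise template} is a pair $(\sA,\sB)$ with $\sA\to\sB$. It is
\emph{finite} if both structures are finite. An instance of $\pcsp(\sA,\sB)$ is
a finite non-empty structure $\sX$ in the same signature. The required answer is
\textsc{yes} if $\sX\to\sA$ and \textsc{no} if $\sX\not\to\sB$. Thus an
algorithm is correct if it accepts whenever $\sX\to\sA$, and accepts only when
$\sX\to\sB$. We set $\csp(\sC)=\pcsp(\sC,\sC)$. Running times are given in terms
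of $n=|X|$.

\begin{definition}
A \emph{sandwich} of a promise template $(\sA,\sB)$ is a structure $\sC$, of any
cardinality, such that $\sA\to\sC\to\sB$.
\end{definition}

NP-hardness refers to polynomial-time many-one reductions, and P-hardness to
logarithmic-space many-one reductions.

\subsection{Hypergraphs and Lines}

A \emph{hypergraph} is a structure with one ternary relation $H$, whose tuples
are called \emph{edges}. A \emph{loop} is an edge of the form $(v,v,v)$. A
\emph{$k$-colouring} is a map to $[k]$ that is not constant on any edge.
Colourings pull back along homomorphisms, and a loopless hypergraph with $n$
vertices is $n$-colourable. The hypergraph $\NAE$ has domain $\{0,1\}$, and its
edges are the non-constant triples. Hence $\sG$ is $2$-colourable if and only if
$\sG\to\NAE$.

In a product of sets $U_1\times\cdots\times U_d$, an \emph{$i$-line} is a set
obtained by fixing all coordinates but the $i$-th one. A \emph{line} is an
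$i$-line for some $i$. The following standard fact is proved in
Appendix~\ref{app:lines}.

\begin{lemma}\label{lem:lines}
For every finite non-empty set $S\subseteq U_1\times\cdots\times U_d$ there is a
line $L$ with $1\leq|L\cap S|\leq|S|^{1/d}$.
\end{lemma}

\subsection{Amalgamation}

A countable structure is \emph{$\omega$-categorical} if its automorphism group
has finitely many orbits of $k$-tuples for every $k$. This property passes to
reducts. Suppose that $\sX_1$ and $\sX_2$ induce the same, possibly empty,
substructure on $X_1\cap X_2$. Their \emph{free amalgam} is obtained by taking
the union of the domains and of the corresponding relations. Both $\sX_1$ and
$\sX_2$ are induced substructures of it. We use the following consequence of
Fra\"iss\'e's theorem; see~\cite[Chapter~7]{Hodges93}.

\begin{theorem}\label{thm:fraisse}
Let $\mathcal K$ be a class of finite structures in a countable relational
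signature that has a non-empty member and is closed under isomorphisms, induced
substructures, and free amalgams. Suppose that $\mathcal K$ has finitely many
members of each size, up to isomorphism. Then there is a countable
$\omega$-categorical structure whose finite induced substructures are, up to
isomorphism, the members of $\mathcal K$.
\end{theorem}

\subsection{Hardness Results}\label{sec:tools}

\begin{theorem}[Dinur, Regev, and Smyth~\cite{DRS05}]\label{thm:drs}
For every fixed $k\geq2$, it is NP-hard to distinguish $2$-colourable
hypergraphs from hypergraphs that are not $k$-colourable.
\end{theorem}

The remaining facts are needed only in Section~\ref{sec:subexp}. By the
sparsification lemma~\cite{IPZ01}, the Exponential Time Hypothesis (ETH) implies
that satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time
$2^{o(m)}$. Every clause has three literals, with repetitions allowed. A formula
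is \emph{$\gamma$-unsatisfiable} if each assignment falsifies at least a
$\gamma$ fraction of its clauses.

\begin{theorem}[Dinur~\cite{Dinur07}]\label{thm:pcp}
There are constants $\gamma>0$ and $c$ and a polynomial-time algorithm that maps
a 3-CNF formula with $m$ clauses to one with $O(m\log^c m)$ clauses. It sends
satisfiable formulas to satisfiable ones and unsatisfiable formulas to
$\gamma$-unsatisfiable ones.
\end{theorem}

The next statement is the hitting property of walks in an explicit expander of
constant degree.

\begin{theorem}[see~\cite{AFWZ95,HLW06}]\label{thm:walks}
For all $\gamma,\eta>0$ there are $t,K\in\N$ and an algorithm that, given $m$,
outputs in time polynomial in $m$ a non-empty list $W$ of at most $Km$ tuples
from $[m]^t$ with the following property. If $S\subseteq[m]$ and
$|S|\leq(1-\gamma)m$, then fewer than $\eta|W|$ entries of the list lie in
$S^t$.
\end{theorem}

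\section{A Hardness Criterion for All Sandwiches}\label{sec:criterion}

Three of our four lower bounds come from the following lemma.

\begin{lemma}\label{lem:criterion}
Let $(\sA,\sB)$ be a promise template and let $\mathcal L$ be a decision
problem. Suppose that a finite structure $\sX(w,\sG)$ is given for every
instance $w$ of $\mathcal L$ and every finite hypergraph $\sG$, and that the
following conditions hold.
\begin{enumerate}
\item[(C1)] The map $w\mapsto\sX(w,\NAE)$ is computable in logarithmic space.
For each fixed $w$, the map $\sG\mapsto\sX(w,\sG)$ is computable in polynomial
time.
\item[(C2)] If $\sG\to\NAE$, then $\sX(w,\sG)\to\sX(w,\NAE)$.
\item[(C3)] If $w\in\mathcal L$, then $\sX(w,\NAE)\to\sA$.
\item[(C4)] For every $w\notin\mathcal L$ there is $k\geq2$ such that
$\sX(w,\sG)\not\to\sB$ whenever $\sG$ is not $k$-colourable.
\end{enumerate}
Then, for every sandwich $\sC$ of $(\sA,\sB)$, either $\mathcal L$ reduces to
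$\csp(\sC)$ in logarithmic space, or $\csp(\sC)$ is NP-hard.
\end{lemma}

\begin{proof}
If $w\in\mathcal L$, then $\sX(w,\NAE)\to\sA\to\sC$ by (C3). So if
$\sX(w,\NAE)\not\to\sC$ for all $w\notin\mathcal L$, then $w\mapsto\sX(w,\NAE)$
is a reduction from $\mathcal L$ to $\csp(\sC)$.

Otherwise, fix $w\notin\mathcal L$ with $\sX(w,\NAE)\to\sC$, and let $k$ be as
in (C4). If $\sG$ is $2$-colourable, then $\sX(w,\sG)\to\sC$ by (C2). If $\sG$
is not $k$-colourable, then $\sX(w,\sG)\not\to\sB$ and hence
$\sX(w,\sG)\not\to\sC$. Since $w$ and $k$ are constants, $\csp(\sC)$ is NP-hard
by (C1) and Theorem~\ref{thm:drs}.
\end{proof}

\section{Polynomial Time on Infinite Domains}\label{sec:infinite}

The signatures in this section contain the ternary symbol $H$ and a binary
symbol $E$. Loops and colourings always refer to $H$. We write $\sX^*$ for the
structure obtained from $\sX$ by interpreting $E$ as $X^2$.

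\begin{theorem}\label{thm:poly}
There is a promise template $(\sA,\sB)$ of countable structures with a finite
signature such that $\pcsp(\sA,\sB)$ is solvable in polynomial time, while
$\csp(\sC)$ is NP-hard for every sandwich $\sC$.
\end{theorem}

\begin{proof}
Let $\mathcal L\subseteq\{0,1\}^*$ be the set of encodings of satisfiable CNF
formulas. It is NP-hard, and membership of $w$ can be decided in time
$2^{O(|w|)}$. Besides $H$ and $E$, we use unary symbols $S,T$ and binary symbols
$E_0,E_1$. For a word $w$, let $\sP_w$ have domain $\{0,\ldots,|w|\}$, with
$S=\{0\}$, $T=\{|w|\}$, $E_b=\{(i-1,i)\mid w_i=b\}$, and $H=E=\emptyset$. View a
hypergraph as a structure in which all relations other than $H$ are empty, and
put
\[
\sX(w,\sG):=(\sP_w\sqcup\sG)^*,\qquad
\sA:=\bigsqcup_{w\in\mathcal L}\sX(w,\NAE).
\]
Call a finite structure $\sX$ \emph{clean} if it has no loop and there is no
$w\notin\mathcal L$ with $2^{|w|}\leq|X|$ and $\sP_w\to\sX$. Let $\sB$ be the
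disjoint union of all clean structures, one from each isomorphism class.

The structure $\sA$ has no loop. If $\sP_w\to\sA$, then the image of $\sP_w$
runs from the first to the last vertex of a path $\sP_{w'}$ with
$w'\in\mathcal L$, so $w=w'$. It follows that every finite structure that maps
to $\sA$ is clean. This applies to the components of $\sA$, so $\sA\to\sB$. It
also shows that accepting exactly the clean inputs solves $\pcsp(\sA,\sB)$.

There are fewer than $2n$ words with $2^{|w|}\leq n$. For each of them,
membership in $\mathcal L$ is decided in time $n^{O(1)}$. Whether $\sP_w\to\sX$
is decided by reading $w$ letter by letter and maintaining the set of elements
reachable from $S$. Hence the algorithm runs in polynomial time.

It remains to apply Lemma~\ref{lem:criterion}. Conditions (C1)--(C3) are
immediate. For (C4), let $w\notin\mathcal L$, let $k=2^{|w|+1}$, and suppose
that $\sX(w,\sG)\to\sB$. Since $E$ is the full relation in $\sX(w,\sG)$, the
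image lies in a single clean structure $\sZ$. From $\sP_w\to\sZ$ we get
$|Z|<2^{|w|}$. As $\sZ$ has no loop, it is $k$-colourable, and so is $\sG$.
\end{proof}

A slightly larger running time allows for much tamer templates.

\begin{theorem}\label{thm:omega}
Let $\alpha\colon\N\to\N$ be non-decreasing, unbounded, and computable in time
polynomial in its argument. There is a promise template $(\sA,\sB)$ with a
finite signature, with $|A|=2$ and $\sB$ $\omega$-categorical, such that
$\pcsp(\sA,\sB)$ is solvable in time $n^{O(\alpha(n))}$, while $\csp(\sC)$ is
NP-hard for every sandwich $\sC$.
\end{theorem}

The signature is $\{H,E\}$ and $\sA:=\NAE^*$. To define $\sB$, let
\[
g(k):=\max\bigl(\{1\}\cup\{n\in\N\mid\alpha(n)<k\}\bigr).
\]
This is a well-defined non-decreasing function. A set $V\subseteq X$ is
\emph{bad} in $\sX$ if $V^2\subseteq E$ and the hypergraph induced on $V$ is not
$2$-colourable. Let $E(V):=\{x\in X\mid V\times\{x\}\subseteq E\}$. A finite
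structure is \emph{admissible} if, for every bad set $V$, the hypergraph induced
on $E(V)$ is $g(|V|)$-colourable.

\begin{lemma}\label{lem:fraisse}
There is a countable $\omega$-categorical structure $\sB$ whose finite induced
substructures are, up to isomorphism, the admissible structures.
\end{lemma}

\begin{proof}
Add a symbol $P_{k,i}$ of arity $k+1$ for all $k\in\N$ and $i\in[g(k)]$. Let
$\mathcal K$ consist of the finite structures in the enlarged signature that
satisfy the following two conditions.
\begin{enumerate}
\item[(a)] If $P_{k,i}(v_1,\ldots,v_k,x)$ holds, then $v_1,\ldots,v_k$ are
distinct, they form a bad set $V$, and $x\in E(V)$.
\item[(b)] If $v=(v_1,\ldots,v_k)$ lists a bad set $V$ without repetitions, then
the sets $\{x\mid P_{k,i}(v,x)\}$, for $i\in[g(k)]$, cover $E(V)$, and none of
them contains all entries of an edge.
\end{enumerate}
The $\{H,E\}$-reducts of members of $\mathcal K$ are exactly the admissible
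structures. The class is closed under isomorphisms and induced substructures. By
(a), $P_{k,i}$ is empty in a member with fewer than $k$ elements, so there are
finitely many members of each size up to isomorphism.

Let $\sX$ be the free amalgam of $\sX_1,\sX_2\in\mathcal K$, and let
$X_0=X_1\cap X_2$. Condition (a) is inherited. To check (b), let $V$ be bad in
$\sX$. No pair in $E$ joins $X_1\setminus X_0$ and $X_2\setminus X_0$, so we may
assume that $V\subseteq X_1$. If $V\not\subseteq X_0$, then $E(V)\subseteq X_1$
for the same reason, and (b) for $V$ follows from (b) in $\sX_1$. If
$V\subseteq X_0$, then $V$ is bad in both $\sX_1$ and $\sX_2$, so the sets in
(b) cover both $E(V)\cap X_1$ and $E(V)\cap X_2$. Every edge of $\sX$ lies in
one of the induced substructures $\sX_1$ and $\sX_2$, so none of these sets
contains an edge.

Thus Theorem~\ref{thm:fraisse} applies, and we let $\sB$ be the $\{H,E\}$-reduct
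of the resulting structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
The structure $\sA$ has no bad set. It is therefore admissible, and $\sA\to\sB$.

The algorithm accepts $\sX$ if and only if every set of at most $\alpha(n)$
elements induces a $2$-colourable hypergraph. This takes time
$n^{O(\alpha(n))}$, and every $\sX$ with $\sX\to\sA$ is accepted. Suppose that
$\sX$ is accepted. Then it has no loop, since $\alpha(n)\geq1$, and so it is
$n$-colourable. Every bad set $V$ has $|V|>\alpha(n)$, and therefore
$g(|V|)\geq n$. Hence $\sX$ is admissible and $\sX\to\sB$.

For the lower bound, let $\mathcal L$ be hypergraph $2$-colourability, which is
NP-hard. For an instance $\sF$ of $\mathcal L$, put
$\sX(\sF,\sG):=(\sF\sqcup\sG)^*$. Conditions (C1)--(C3) are immediate. For (C4),
suppose that $\sF$ is not $2$-colourable and that $h$ is a homomorphism from
$\sX(\sF,\sG)$ to $\sB$. The image of $h$ induces an admissible structure. In
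it, $V=h(F)$ is bad and $h(G)\subseteq E(V)$. So $\sG$ is $g(|V|)$-colourable,
and (C4) holds with $k=\max\{2,g(|F|)\}$. Lemma~\ref{lem:criterion} completes
the proof.
\end{proof}

\begin{remark}
If $\alpha(n)=O(\log n)$, then the promise CSP of Theorem~\ref{thm:omega} is not
NP-hard unless all of $\mathrm{NP}$ is solvable in quasi-polynomial time. In
that case it is not polynomial-time equivalent to any of its sandwiches.
\end{remark}

\section{Parallel Time on Finite Domains}\label{sec:nc}

We now turn to finite templates, and first give a separation inside
$\mathrm{P}$.

\begin{theorem}\label{thm:nc}
There is a finite promise template $(\sA,\sB)$, with $|A|=8$ and $|B|=2$, such
that $\pcsp(\sA,\sB)$ is solvable in $\mathrm{NC}^2$, while $\csp(\sC)$ is
P-hard or NP-hard for every sandwich $\sC$. In particular, if
$\mathrm{NC}\neq\mathrm{P}$ and $\mathrm{P}\neq\mathrm{NP}$, then no sandwich
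has its CSP in $\mathrm{NC}$.
\end{theorem}

The signature has unary symbols $T,F$ and a symbol $Q$ of arity $12$. Let
$A=\{0,1\}^3$. We refer to the three coordinates of an element as its
\emph{value}, its \emph{left end}, and its \emph{right end}. A \emph{step} is a
tuple in $A^6$ of the form
\begin{equation}\label{eq:step}
\bigl((x_1,u,v),\,(x_2,u,v),\,(x_3,u,v),\,(x_1,v,z),\,(x_2,v,z),\,(x_3,v,z)\bigr)
\end{equation}
with $(x_1,x_2,x_3)\neq(1,1,0)$. The step is \emph{proper} if $u\neq v$. The
relation $Q^{\sA}$ consists of all concatenations of two steps of which at least
one is proper. The relations $T^{\sA}$ and $F^{\sA}$ consist of the elements of
value $1$ and of value $0$, respectively. The structure $\sB$ is given by
\[
B=\{0,1\},\qquad T^{\sB}=\{1\},\qquad F^{\sB}=\{0\},\qquad
Q^{\sB}=\{0,1\}^{12}\setminus\{110\,110\,110\,110\}.
\]
Mapping each element to its value is a homomorphism from $\sA$ to $\sB$.

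The values encode a Horn formula. The ends will ensure that a logarithmic number
of rounds of unit propagation is enough. To state the algorithm, we need some
notation.

\begin{definition}\label{def:halves}
Let $\sX$ be an instance. A \emph{half} of a tuple in $Q^{\sX}$ is the tuple
$(a_1,a_2,a_3,b_1,b_2,b_3)$ of its first six or its last six entries. Let
$\approx$ be the least equivalence relation on $X$, and $\sim$ the least
equivalence relation on $X\times\{\mathsf l,\mathsf r\}$, such that for every
half and all $i,j\in[3]$,
\[
a_i\approx b_i,\qquad (a_i,\mathsf l)\sim(a_j,\mathsf l),\qquad
(a_i,\mathsf r)\sim(b_j,\mathsf l),\qquad (b_i,\mathsf r)\sim(b_j,\mathsf r).
\]
A half is \emph{proper} if $(a_1,\mathsf l)\not\sim(a_1,\mathsf r)$. Finally,
let
\begin{align*}
D_0&:=\{x\mid x\approx y\text{ for some }y\in T^{\sX}\},\\
D_{j+1}&:=D_j\cup\{x\mid x\approx a_3\text{ for some half with }a_1,a_2\in D_j\}.
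\end{align*}
\end{definition}

\begin{algorithm}[htb]
\SetAlgoNoLine
\KwIn{an instance $\sX$ with $n$ elements}
compute $\approx$ and $\sim$ as in Definition~\ref{def:halves}\;
\If{some tuple of $Q^{\sX}$ has no proper half}{return \textsc{no}\;}
$\ell:=\lceil\log(2n)\rceil$\;
compute $D_0,\ldots,D_{2\ell}$\;
\eIf{$D_{2\ell}\cap F^{\sX}\neq\emptyset$}{return \textsc{no}\;}{return
\textsc{yes}\;}
\caption{Truncated unit propagation}
\label{alg:nc}
\end{algorithm}

\begin{lemma}\label{lem:nc}
Algorithm~\ref{alg:nc} solves $\pcsp(\sA,\sB)$ and can be implemented in
$\mathrm{NC}^2$.
\end{lemma}

\begin{proof}
Suppose that $h$ is a homomorphism from $\sX$ to $\sA$. By~\eqref{eq:step}, the
value of $h(x)$ is constant on each $\approx$-class. Likewise, the map that
sends $(x,\mathsf l)$ and $(x,\mathsf r)$ to the left and right ends of $h(x)$
is constant on each $\sim$-class. So a half that is mapped to a proper step is
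proper, and the first test is passed. By induction on $j$, all elements of $D_j$
are mapped to elements of value $1$, so the second test is passed as well.

Conversely, suppose that the algorithm accepts. For $s,t\in\{0,1\}^\ell$, put
$\delta(s,t)=0$ if $s=t$. Otherwise put $\delta(s,t)=2p-s_p$, where $p\in[\ell]$
is the first position at which $s$ and $t$ differ. Then
\begin{equation}\label{eq:cv}
s\neq t\quad\Longrightarrow\quad
\delta(s,t)\neq\delta(t,t')\text{ for all }t'\in\{0,1\}^\ell.
\end{equation}
Indeed, a non-zero value of $\delta$ determines both $p$ and the $p$-th bit of
the first argument, and $s_p\neq t_p$.

There are at most $2n$ classes of $\sim$, so we can give them distinct names in
$\{0,1\}^\ell$. Let $\nu(x,\mathsf l)$ and $\nu(x,\mathsf r)$ be the names of
the classes of $(x,\mathsf l)$ and $(x,\mathsf r)$. Define
\[
\kappa(x):=\delta\bigl(\nu(x,\mathsf l),\nu(x,\mathsf r)\bigr)
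\in\{0,\ldots,2\ell\},\qquad
f(x):=\begin{cases}1&\text{if }x\in D_{\kappa(x)},\\0&\text{otherwise.}
\end{cases}
\]
We claim that $f$ is a homomorphism to $\sB$. It preserves $T$ and $F$ because
$D_0\subseteq D_{\kappa(x)}\subseteq D_{2\ell}$ for every $x$. For $Q$, it is
enough to show that no proper half is mapped to $110\,110$.

In a proper half, $\kappa$ takes a common value $j_a$ on $a_1,a_2,a_3$ and a
common value $j_b$ on $b_1,b_2,b_3$. By~\eqref{eq:cv} we have $j_a\neq j_b$.
Suppose that $f$ is $1$ on $a_1,a_2,b_1,b_2$, and let $j=\min\{j_a,j_b\}$. Since
$D_j$ is a union of $\approx$-classes, $a_1,a_2\in D_j$. Therefore
$a_3,b_3\in D_{j+1}\subseteq D_{\max\{j_a,j_b\}}$, and so $f(a_3)=1$ or
$f(b_3)=1$. This proves the claim.

The two equivalence relations are computed by $O(\log n)$ squarings of Boolean
matrices, and $D_{2\ell}$ by $O(\log n)$ further rounds. Each squaring and each
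round is a uniform circuit of polynomial size, constant depth, and unbounded
fan-in. So the algorithm is in $\mathrm{AC}^1\subseteq\mathrm{NC}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
In view of Lemma~\ref{lem:nc}, it remains to prove the lower bound. Let
$\mathcal L$ be the satisfiability problem for conjunctions of unit clauses $x$
and $\neg x$ and implications $x_1\wedge x_2\Rightarrow x_3$, whose variables
need not be distinct. This problem is P-complete~\cite{JonesLaaser76}.

Let $\phi$ be such a formula with set of variables $V$, and let $\sG$ be a
hypergraph. The structure $\sX(\phi,\sG)$ has domain $V\times G\times G$. An
element $(x,u,v)$ belongs to $T$ if $x$ is a clause of $\phi$, and to $F$ if
$\neg x$ is a clause of $\phi$. For an implication
$c=(x_1\wedge x_2\Rightarrow x_3)$ of $\phi$ and $u,v,z\in G$, let $s(c,u,v,z)$
be the $6$-tuple of elements of $V\times G\times G$ given by the
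expression~\eqref{eq:step}. The relation $Q$ consists of the concatenations
\begin{equation}\label{eq:concat}
s(c,u,v,z)\;s(c',v,w,z'),
\end{equation}
where $(u,v,w)$ is an edge of $\sG$, the vertices $z,z'\in G$ are arbitrary, and
$c,c'$ are implications of $\phi$.

We check the conditions of Lemma~\ref{lem:criterion}. Condition (C1) is clear. A
homomorphism $h$ from $\sG$ to $\NAE$ gives the homomorphism
$(x,u,v)\mapsto(x,h(u),h(v))$ required in (C2). If $\beta$ satisfies $\phi$,
then $(x,u,v)\mapsto(\beta(x),u,v)$ is a homomorphism from $\sX(\phi,\NAE)$ to
$\sA$, because $u\neq v$ or $v\neq w$ for every edge $(u,v,w)$ of $\NAE$. This
is (C3).

For (C4), let $\phi$ be unsatisfiable and let $k=2^{2^{|V|}}$. Suppose that
$\sG$ is not $k$-colourable and that $f$ is a homomorphism from $\sX(\phi,\sG)$
to $\sB$. For $u,v\in G$, define the assignment $\beta_{uv}(x):=f(x,u,v)$. It
satisfies all unit clauses of $\phi$, so it falsifies some implication. Colour
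each $u\in G$ by the set $\{\beta_{uz}\mid z\in G\}$. At most $k$ colours are
used, so some edge $(u,v,w)$ is monochromatic. Hence there are $z,z'\in G$ with
\[
\beta_{uv}=\beta_{vz}\qquad\text{and}\qquad\beta_{vw}=\beta_{wz'}.
\]
Let $c$ be an implication falsified by $\beta_{uv}$, and $c'$ one falsified by
$\beta_{vw}$. Then $f$ maps the tuple~\eqref{eq:concat} to
$110\,110\,110\,110$, a contradiction.

By Lemma~\ref{lem:criterion}, every sandwich has a P-hard or an NP-hard CSP. If
this CSP is in $\mathrm{NC}$, then $\mathrm{NC}=\mathrm{P}$ in the first case
and $\mathrm{P}=\mathrm{NP}$ in the second.
\end{proof}

\begin{remark}
This template does have a sandwich in $\mathrm{P}$. Define $\sC$ in the same way
as $\sA$, but on the domain $\{0,1\}\times\mathbb Z\times\mathbb Z$. Then
$\sA\to\sC\to\sB$. Moreover, $\sX\to\sC$ if and only if Algorithm~\ref{alg:nc}
accepts when $D_{2\ell}$ is replaced by the fixed point $D_n$. For the ``if''
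direction, give value $1$ exactly to the elements of $D_n$, and use distinct
integers for the $\sim$-classes as ends.
\end{remark}

\section{Subexponential Time on Finite Domains}\label{sec:subexp}

Our last result is a separation above $\mathrm{P}$.

\begin{theorem}\label{thm:subexp}
For every $d\in\N$ there is a finite promise template $(\sA,\sB)$ with the
following properties.
\begin{enumerate}
\item[(i)] $\pcsp(\sA,\sB)$ is solvable in time $2^{O(n^{1/d})}$.
\item[(ii)] Assuming ETH, there is no sandwich $\sC$ and no $\varepsilon>0$ such
that $\csp(\sC)$ is solvable in time $2^{O(n^{1-\varepsilon})}$.
\end{enumerate}
\end{theorem}

We describe the construction for an arbitrary finite structure $\sT$ with
signature $\sigma$, and choose $\sT$ at the end. The signature $\sigma_d$
contains a copy $R_i$ of each $R\in\sigma$ for every $i\in[d]$. For
$\sigma$-structures $\sG_1,\ldots,\sG_d$, the \emph{box product}
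$\sG_1\bx\cdots\bx\sG_d$ is the $\sigma_d$-structure with domain
$G_1\times\cdots\times G_d$ defined as follows. A tuple belongs to $R_i$ if its
entries lie on one $i$-line and their $i$-th coordinates form a tuple of
$R^{\sG_i}$. Homomorphisms between the factors induce a homomorphism between box
products.

\begin{definition}\label{def:box}
Let $\sA:=\sT\bx\cdots\bx\sT$, with $d$ factors. Let $\sB$ be the
$\sigma_d$-structure with domain $[d]\times T$ in which
$((i_1,t_1),\ldots,(i_r,t_r))$ belongs to $R_i$ unless $i_1=\cdots=i_r=i$ and
$(t_1,\ldots,t_r)\notin R^{\sT}$.
\end{definition}

The map $a\mapsto(1,a_1)$ is a homomorphism from $\sA$ to $\sB$. For a
$\sigma_d$-structure $\sY$ and $U\subseteq Y$, let $\sY[U]_i$ be the
$\sigma$-structure on $U$ in which $R$ is the restriction of $R_i^{\sY}$. By
definition, $\sY\to\sB$ if and only if $Y$ can be partitioned into possibly
empty sets $U_1,\ldots,U_d$ with $\sY[U_i]_i\to\sT$ for all $i$.

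Given an instance $\sX$, let $\equiv_i$ be the least equivalence relation on $X$
under which the entries of each tuple of $R_j^{\sX}$ are equivalent, for all
$R\in\sigma$ and $j\neq i$. Write $[x]_i$ for the class of $x$, and let
$q(x):=([x]_1,\ldots,[x]_d)$. The structure $q(\sX)$ has domain $q(X)$, and its
relations are the images of those of $\sX$. Its domain is a subset of a product
of $d$ sets, so we may speak of lines.

\begin{algorithm}[htb]
\SetAlgoNoLine
\KwIn{an instance $\sX$ with $n$ elements}
$\sY:=q(\sX)$ and $S:=Y$\;
\While{$S\neq\emptyset$}{
  choose $i\in[d]$ and an $i$-line $L$ with $1\leq|L\cap S|\leq n^{1/d}$\;
  \If{$\sY[L\cap S]_i\not\to\sT$}{return \textsc{no}\;}
  $S:=S\setminus L$\;
}
return \textsc{yes}\;
\caption{Removing short lines}
\label{alg:lines}
\end{algorithm}

\begin{lemma}\label{lem:peel}
Algorithm~\ref{alg:lines} solves $\pcsp(\sA,\sB)$ in time
$|T|^{n^{1/d}}n^{O(1)}$.
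\end{lemma}

\begin{proof}
A suitable line exists by Lemma~\ref{lem:lines}, and it is found among the at
most $dn$ lines that meet $S$. There are at most $n$ iterations, and the test in
each of them is done by exhaustive search. This gives the running time.

Let $h$ be a homomorphism from $\sX$ to $\sA$. For $j\neq i$, the $i$-th
coordinate of $h$ is constant on every tuple of $R_j^{\sX}$. So it is constant
on every class of $\equiv_i$. Hence $h=h'\circ q$ for a map $h'\colon Y\to A$,
and $h'$ is a homomorphism because the relations of $\sY$ are images under $q$.
The $i$-th coordinate of $h'$ is a homomorphism from $\sY[Y]_i$ to $\sT$. Thus
all tests succeed and the algorithm accepts.

Conversely, suppose that the algorithm accepts. Let $U_i$ be the union of the
sets $L\cap S$ over the iterations in which direction $i$ was chosen. The sets
$U_1,\ldots,U_d$ partition $Y$. No line is chosen twice, so the pieces of $U_i$
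lie on pairwise distinct $i$-lines. Every tuple of $R_i^{\sY}$ lies on a single
$i$-line, by the definition of $\equiv_j$ for $j\neq i$. Therefore $\sY[U_i]_i$
is the disjoint union of structures that passed the test, and it maps to $\sT$.
We conclude that $\sX\to\sY\to\sB$.
\end{proof}

Call a finite non-empty $\sigma$-structure $\sG$ \emph{far} if every induced
substructure of $\sG$ that maps to $\sT$ has fewer than $|G|/d$ elements. The
next lemma plays the role of Lemma~\ref{lem:criterion}, with $d$ cases instead
of two.

\begin{lemma}\label{lem:hybrid}
Let $\sC$ be a sandwich of $(\sA,\sB)$. There is a constant $M$ and a
polynomial-time map $\sG\mapsto\sX(\sG)$ such that $\sX(\sG)$ has $M|G|$
elements, $\sX(\sG)\to\sC$ if $\sG\to\sT$, and $\sX(\sG)\not\to\sC$ if $\sG$ is
far.
\end{lemma}

\begin{proof}
For $j\in\{0,\ldots,d\}$, say that $j$ is \emph{attained} if there are far
structures $\sG_1,\ldots,\sG_j$ with
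\begin{equation}\label{eq:attained}
\sG_1\bx\cdots\bx\sG_j\bx\underbrace{\sT\bx\cdots\bx\sT}_{d-j}\;\to\;\sC.
\end{equation}
Since $\sA\to\sC$, the number $0$ is attained.

We claim that $d$ is not attained. Otherwise, a box product $\sY$ of $d$ far
structures maps to $\sB$. Let $U_1,\ldots,U_d$ be a partition of $Y$ with
$\sY[U_i]_i\to\sT$ for all $i$. For every $i$-line $L$, the structure $\sY[L]_i$
is isomorphic to $\sG_i$, and so $|U_i\cap L|<|L|/d$. Summing over the $i$-lines
gives $|U_i|<|Y|/d$ for every $i$, which is impossible.

Let $j<d$ be the largest number that is attained, and fix $\sG_1,\ldots,\sG_j$
as in~\eqref{eq:attained}. Define
\[
\sX(\sG):=\sG_1\bx\cdots\bx\sG_j\bx\sG\bx
\underbrace{\sT\bx\cdots\bx\sT}_{d-j-1}.
\]
All factors other than $\sG$ are fixed, which gives the bounds on size and time.
If $\sG\to\sT$, then $\sX(\sG)\to\sC$ by~\eqref{eq:attained}. If $\sG$ is far,
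then $\sX(\sG)\not\to\sC$, since $j+1$ is not attained.
\end{proof}

It remains to choose $\sT$ so that far instances are hard to tell from
satisfiable ones.

\begin{lemma}\label{lem:gap}
For all $d\in\N$ and $\gamma>0$ there is a finite structure $\sT$ and a
polynomial-time map that sends a 3-CNF formula $\psi$ with $m$ clauses to a
structure $\sG_\psi$ with $O(m)$ elements, such that $\sG_\psi\to\sT$ if $\psi$
is satisfiable, and $\sG_\psi$ is far if $\psi$ is $\gamma$-unsatisfiable.
\end{lemma}

\begin{proof}
Take $t$ and $K$ from Theorem~\ref{thm:walks} with $\eta=1/d$. A \emph{position}
is an element of $[t]\times[3]$. The domain of $\sT$ consists of the maps $a$
from positions to $\{0,1\}$ such that for every $i\in[t]$ there is $j\in[3]$
with $a(i,j)=1$. For every pair of positions $p,p'$, the structure $\sT$ has the
relations
\[
\mathrm{Eq}_{p,p'}=\{(a,b)\mid a(p)=b(p')\},\qquad
\mathrm{Ne}_{p,p'}=\{(a,b)\mid a(p)\neq b(p')\}.
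\]

Number the clauses of $\psi$ by $[m]$, and let $W$ be the list from
Theorem~\ref{thm:walks}. The elements of $\sG_\psi$ are the at most $Km$ entries
of $W$, with repeated entries regarded as distinct. For an entry $w$ and a
position $p=(i,j)$, let $\lambda(w,p)$ be the $j$-th literal of the clause
numbered $w_i$. For entries $w$ and $w'$, not necessarily distinct, put $(w,w')$
in $\mathrm{Eq}_{p,p'}$ if the literals $\lambda(w,p)$ and $\lambda(w',p')$ are
equal, and in $\mathrm{Ne}_{p,p'}$ if they are complementary.

A satisfying assignment of $\psi$ gives a homomorphism to $\sT$, which sends $w$
to the map listing the truth values of the literals $\lambda(w,p)$. Now let
$\psi$ be $\gamma$-unsatisfiable, and let $h$ be a homomorphism to $\sT$ from
the substructure induced on a set $U$. Give the literal $\lambda(w,p)$ the value
$h(w)(p)$, for all $w\in U$ and all $p$. Since $h$ preserves the relations,
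these values are consistent and extend to an assignment of all variables. Let
$S\subseteq[m]$ be the set of clauses that it satisfies. Then
$|S|\leq(1-\gamma)m$, and every $w\in U$ lies in $S^t$ by the definition of the
domain of $\sT$. Hence $|U|<|W|/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
Take $\gamma$ and $c$ from Theorem~\ref{thm:pcp}, take $\sT$ from
Lemma~\ref{lem:gap}, and let $(\sA,\sB)$ be as in Definition~\ref{def:box}.
Part~(i) is Lemma~\ref{lem:peel}.

For part~(ii), let $\sC$ be a sandwich. Composing the maps of
Theorem~\ref{thm:pcp}, Lemma~\ref{lem:gap}, and Lemma~\ref{lem:hybrid} gives a
polynomial-time reduction from 3-SAT to $\csp(\sC)$. It turns a formula with $m$
clauses into an instance with $n=O(m\log^c m)$ elements. An algorithm for
$\csp(\sC)$ that runs in time $2^{O(n^{1-\varepsilon})}$ would therefore decide
3-SAT in time $2^{o(m)}$, contradicting ETH.
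\end{proof}

\begin{remark}
The promise CSP of Theorem~\ref{thm:subexp} is itself NP-hard. The box product
of $d$ copies of $\sG_\psi$ maps to $\sA$ if $\psi$ is satisfiable, and it does
not map to $\sB$ if $\psi$ is $\gamma$-unsatisfiable. As this product has
$O(m^d)$ elements, the exponent $1/d$ in part~(i) cannot be replaced by a
smaller constant under ETH.
\end{remark}

\appendix

\section{Omitted Proof from Section~\ref{sec:prelims}}\label{app:lines}

\begin{lemma*}[Lemma~\ref{lem:lines} restated]
For every finite non-empty set $S\subseteq U_1\times\cdots\times U_d$ there is a
line $L$ with $1\leq|L\cap S|\leq|S|^{1/d}$.
\end{lemma*}

\begin{proof}
We show by induction on $d$ that if every line that meets $S$ contains at least
$k$ points of $S$, then $|S|\geq k^d$. The lemma follows by taking $k$ to be the
least size of a non-empty intersection of $S$ with a line.

The case $d=1$ is clear. For $d>1$, some $d$-line contains at least $k$ points
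of $S$, so the last coordinate takes at least $k$ values on $S$. For each such
value, the corresponding slice of $S$ is a non-empty subset of
$U_1\times\cdots\times U_{d-1}$ that satisfies the same hypothesis. Each of
these slices has at least $k^{d-1}$ points, and they are pairwise disjoint.
\end{proof}

\end{document}
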